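\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The thermodynamic limit of the Lanczos recursion and the
Hollenberg--Witte infimum formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hollenberg and Witte (Phys. Rev. B 54 (1996) 16309) asserted that the Lanczos
coefficients of a system of $N$ sites have limits $\alpha(z),\beta(z)$ at depth
$n\sim zN$, and that the ground state energy density is
$\inf_z[\alpha(z)-2\beta(z)]$. We prove both statements, at every depth, under
an aperiodicity condition. The condition holds for independent sites with
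non-lattice spectrum. It also holds for the thermofield double states of every
translation invariant finite range quantum spin chain whose dynamics is not
periodic. Without it both statements are false, already for free spins.
\end{abstract}
\begin{quote}
\noindent{\bfseries Keywords:} Lanczos coefficients; Thermodynamic limit;
Hankel determinants; Orthogonal polynomials; Quantum spin chains
\end{quote}

\section{Introduction}
The Lanczos recursion \cite{lanczos}
\begin{equation}\label{eq:lanczos}
 N^{-1}H_Nv_n=\beta_{n+1}v_{n+1}+\alpha_nv_n+\beta_nv_{n-1},
 \qquad v_0=\psi_N,\quad v_{-1}=0,
\end{equation}
brings the Hamiltonian $H_N$ of a system of $N$ sites to tridiagonal form,
starting from a unit trial vector $\psi_N$. Here the $v_n$ are orthonormal,
$\beta_n>0$, and the dependence of the coefficients on $N$ is suppressed.
Hollenberg \cite{h93} found that the coefficients have a universal expansion in
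$1/N$, called the plaquette expansion. From it Hollenberg and Witte \cite{hw96}
inferred that
\begin{equation}\label{eq:HW1}
 \alpha_n\to\alpha(z),\qquad \beta_n\to\beta(z)
 \qquad\text{as } N\to\infty,\ n/N\to z,
\end{equation}
and that the ground state energy $E_0(N)$ satisfies
\begin{equation}\label{eq:HW2}
 \lim_{N\to\infty}E_0(N)/N=\inf_{z>0}\,[\alpha(z)-2\beta(z)].
\end{equation}
Formula \eqref{eq:HW2} is known as the infimum theorem. It underlies the method
of quantum computed moments \cite{qcm}. The same coefficients determine the
spread complexity of a quantum state \cite{bcmw}.

The closest earlier work is that of Witte and Bessis \cite{wb99}, who derived
integral equations for $\alpha(z)$ and $\beta(z)$ from a smooth saddle point
approximation to the spectral measure; see also \cite{w99} for the XY chain. For
smooth varying weights the asymptotics of recurrence coefficients are well
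understood \cite{totik,dkmvz}, and so is the case of analytic weights on
regularly spaced nodes \cite{bkmm}. A many-body spectral measure belongs to
neither class. It is purely atomic, and in general neither its atoms nor their
masses are known. As far as we know, \eqref{eq:HW1} and \eqref{eq:HW2} have been
neither proved nor refuted for the actual Lanczos coefficients, outside exactly
solvable cases.

We show that the answer depends on the real time dynamics. Let $I$ be the large
deviation rate function of the energy density in the state $\psi_N$. Suppose,
roughly, that there is no first order transition in imaginary time and no
revival in real time. Then \eqref{eq:HW1} holds for \emph{every} $z$, the pair
$(\alpha(z),\beta(z))$ is the maximizer of
\begin{equation}\label{eq:Phi}
 \Phi_z(\alpha,\beta)=2z\log\beta-\frac1\pi\int_0^\pi
 I(\alpha+2\beta\cos\theta)\,d\theta,
\end{equation}
and \eqref{eq:HW2} follows (Theorem \ref{th:main}). We verify the hypothesis
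for a general class of interacting chains (Theorem \ref{th:chain}). On the other
hand, for a system of free spins with periodic dynamics the limit
\eqref{eq:HW1} does not exist, and $\alpha_n-2\beta_n$ falls well below the
ground state energy density (Theorem \ref{th:counter}).

Theorem \ref{th:main} is an analogue, for varying atomic measures, of
Rakhmanov's theorem \cite{rakhmanov}. As in the proof of that theorem by
M\'at\'e, Nevai and Totik \cite{mnt}, we combine an identity of
Bernstein--Szeg\H{o} type with an elementary integral inequality. No asymptotic
formula for the orthogonal polynomials is needed, and neither is any fine
information near the edges of the spectrum.

Section 2 fixes the notation and recalls the earlier derivation. Section 3
contains the polynomial inequalities that we need, and Section 4 the main
theorem. Three special cases, the last being the counterexample, are treated in
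Section 5. Some remaining questions are listed in Section 6.

\section{Review of the work by Hollenberg, Witte and Bessis}
Let $\nu_N$ be the spectral measure of $H_N/N$ in the state $\psi_N$, and put
\[
 Z_N(t)=\langle\psi_N,e^{tH_N}\psi_N\rangle=\int e^{Ntx}\,d\nu_N(x),
 \qquad f_N=N^{-1}\log Z_N .
\]
We always assume that the system is \emph{extensive}: all $\nu_N$ are supported
in one interval $[-R,R]$, and $f(t)=\lim f_N(t)$ exists for every real $t$. Set
\[
 e_\pm=\lim_{t\to\pm\infty}f(t)/t,\qquad
 I(x)=\sup_{t\in\mathbb R}\,[tx-f(t)].
\]
The function $I$ is convex, with minimum $0$. It is finite on $(e_-,e_+)$,
infinite outside $[e_-,e_+]$, and continuous from $[e_-,e_+]$ to $[0,\infty]$.
The G\"artner--Ellis upper bound and Varadhan's lemma \cite{dz} give
\begin{equation}\label{eq:LD}
 \limsup_{N\to\infty}\frac1N\log\int_Y e^{Nu}\,d\nu_N\le\max_Y\,(u-I)
\end{equation}
for every continuous $u$ and every closed $Y\subset[-R,R]$.

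The trial state must of course see the ground state. If
\begin{equation}\label{eq:overlap}
 \nu_N(\{E_0(N)/N\})\ge e^{-CN},
\end{equation}
then $0\le f_N(t)/t-E_0(N)/N\le C/|t|$ for $t<0$. Hence $E_0(N)/N\to e_-$.

In \eqref{eq:lanczos} one has $v_n=p_n(H_N/N)\psi_N$, where the $p_n$ are the
orthonormal polynomials of $\nu_N$. In terms of the Hankel determinants
$\Delta_n(t)=\det(N^{-i-j}Z_N^{(i+j)}(t))_{i,j=0}^{n-1}$,
\[
 \alpha_n=\frac1N\,\partial_t\log\frac{\Delta_{n+1}}{\Delta_n}\Big|_{t=0},
 \qquad
 \beta_n^2=\frac{\Delta_{n+1}\Delta_{n-1}}{\Delta_n^2}\Big|_{t=0}.
\]
Jacobi's determinant identity shows that $t$ is the time of a Toda lattice.
Expand these expressions in $1/N$ at fixed $n$, and keep the top power of $n$ at
each order. With $c_k=f^{(k)}(0)$ and $z=n/N$, the result is the pair of series
\cite{h93,hw96}
\begin{equation}\label{eq:plaquette}
 \alpha(z)=c_1+\frac{c_3}{c_2}\,z+\cdots,\qquad
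 \beta(z)^2=c_2z+\frac{c_2c_4-c_3^2}{2c_2^2}\,z^2+\cdots .
\end{equation}
Witte and Bessis \cite{wb99} passed to the saddle point weight, whose leading
behaviour is $e^{-NI(x)}$, and obtained equations equivalent to
\begin{equation}\label{eq:WB}
 \int_0^\pi I'(\alpha+2\beta\cos\theta)\,d\theta=0,\qquad
 \frac\beta\pi\int_0^\pi I'(\alpha+2\beta\cos\theta)\cos\theta\,d\theta=z .
\end{equation}
The Taylor expansion of their solution reproduces \eqref{eq:plaquette}.

\medskip
\noindent\textbf{Remark:} Equations \eqref{eq:WB} describe the interior critical
points of \eqref{eq:Phi}. The step that needs justification is the replacement
of $\nu_N$ by a smooth weight. A polynomial of degree $zN$ oscillates on the
scale $1/N$, and the function $f$ carries no information about $\nu_N$ on that
scale.

\section{Polynomial inequalities}
We call $t\in\mathbb R$ \emph{regular} if there is an open disc $D$ centred at
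$t$ with the following two properties.
\begin{enumerate}
\item[(R1)] $Z_N$ has no zeros in $D$ for all large $N$.
\item[(R2)] For all $0<\delta<S$ one has
 $|Z_N(t'+is)|/Z_N(t')=o(N^{-1/2})$, uniformly for $t'\in D\cap\mathbb R$ and
 $\delta\le|s|\le S$.
\end{enumerate}
The quotient in (R2) is the modulus of the return amplitude, at time $s$, of the
normalized vector $e^{t'H_N/2}\psi_N$. By (R1), the bound
$\re f_N(\zeta)\le R|\zeta|$ and Vitali's theorem, the $f_N$ converge locally
uniformly in $D$ to a holomorphic extension of $f$. Thus
\[
 G=\{f'(t):\ t\text{ is regular and }f''(t)>0\}
\]
is an open subset of $(e_-,e_+)$. We call the system \emph{aperiodic} if
$e_-<e_+$ and $G$ has full Lebesgue measure in $(e_-,e_+)$. This is so, for
instance, if $f$ is differentiable and not affine, and all but countably many
$t$ are regular. Continuous phase transitions are therefore allowed.

In Sections 3 and 4 the system is aperiodic. Then $I''>0$ on the dense open set
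$G$, so $I$ is strictly convex. Polynomials are real unless stated otherwise,
and $c,C$ denote positive constants independent of $N$.

\subsection{The local density}
Let $I_N$ be the Legendre transform of $f_N$, and let $K\subset G$ be a compact
interval. By the inverse function theorem, $I_N$ is holomorphic in a fixed
complex neighbourhood of $K$ for large $N$, and $I_N\to I$ uniformly there.
After shrinking this neighbourhood, the function
\[
 w_N=\Big(\frac{NI_N''}{2\pi}\Big)^{1/2}e^{-NI_N}
\]
has a holomorphic square root in it, and
\begin{equation}\label{eq:w}
 N^{-1}\log|w_N|\to-\re I\qquad\text{uniformly}.
\end{equation}
The next lemma is a local limit theorem of a standard kind; compare \cite{cs}.

\begin{lemma}\label{lem:llt}
If $J_N\subset K$ are intervals with $N|J_N|\to\ell\in(0,\infty)$, then
$\int_{J_N}w_N^{-1}\,d\nu_N=(1+o(1))|J_N|$.
\end{lemma}
\begin{proof}
Let $x$ be the left endpoint of $J_N$ and $t=I_N'(x)$. Let $\kappa$ be the law of
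$N(X-x)$ when $X$ has the law $e^{NtX}d\nu_N(X)/Z_N(t)$. Its characteristic
function is
\[
 \varphi(s)=e^{-iNsx}Z_N(t+is)/Z_N(t).
\]
Since $f_N'(t)=x$, there is $\delta>0$ such that, for $|s|\le\delta$,
\[
 \varphi(s)=\exp\big(-Nf_N''(t)s^2/2+O(N|s|^3)\big),\qquad
 |\varphi(s)|\le e^{-cNs^2}.
\]
Let $g$ be continuous and integrable, with compactly supported Fourier
transform. Fourier inversion and (R2) give
\[
 (2\pi Nf_N''(t))^{1/2}\int g\,d\kappa\longrightarrow\int g\,dy .
\]
The indicator of a bounded interval lies between two such functions whose
integrals are arbitrarily close. Hence
$\kappa(N(J_N-x))\sim\ell\,(2\pi Nf_N''(t))^{-1/2}$. For bounded $y$ we have
\[
 d\nu_N(x+y/N)=e^{-NI_N(x)-ty}\,d\kappa(y),\qquad
 w_N(x+y/N)\sim w_N(x)e^{-ty}.
\]
The lemma follows, because $I_N''(x)f_N''(t)=1$.
\end{proof}

\subsection{Local inequalities}
We use two elementary facts. First, if $J$ is a compact interval and
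$U\subset\mathbb C$ is bounded, expansion in Legendre polynomials gives
\begin{equation}\label{eq:BW}
 \sup_U|P|^2\le C^{\deg P+1}\int_JP^2\,dx .
\end{equation}
Second, write $J\Subset K$ if $J,K$ are compact intervals and $J$ lies in the
interior of $K$. Given $J\Subset K\subset[-R,R]$, there are polynomials $\chi_m$
of degree at most $2m$ such that, for large $m$,
\begin{equation}\label{eq:cutoff}
\begin{gathered}
 0\le\chi_m\le1\ \text{ on }[-R,R],\\
 \chi_m\ge1-e^{-cm}\ \text{ on }J,\qquad
 \chi_m\le e^{-cm}\ \text{ on }[-R,R]\setminus K.
\end{gathered}
\end{equation}
Indeed, take $J\Subset J_1\Subset K$ and $k(y)=(1-y^2/4R^2)^m$, and let
$\chi_m(x)=\int_{J_1}k(x-y)\,dy\big/\int_{-2R}^{2R}k(y)\,dy$.

\begin{lemma}\label{lem:local}
Let $J\Subset K\Subset K'\subset G$ and $A>0$. Uniformly over polynomials $P$ of
degree at most $AN$,
\begin{align}
 \Big|\int_KP^2\,d\nu_N-\int_KP^2w_N\,dx\Big|&\le o(1)\int_{K'}P^2w_N\,dx,
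 \label{eq:sample}\\
 \int_JP^2w_N\,dx&\le(1+o(1))\int_KP^2\,d\nu_N.\label{eq:lower}
\end{align}
\end{lemma}
\begin{proof}
Put $F=P\sqrt{w_N}$ and normalize so that $\int_{K'}F^2dx=1$. By \eqref{eq:w}
and \eqref{eq:BW}, $|F|\le e^{CN}$ on a fixed rectangle $K'+i[0,r]$. Take
$K\Subset K_1\Subset K'$, $x\in K_1$ and $0<y\le1/N$. Consider the harmonic
measure of the rectangle at $x+iy$. It gives mass at most $C/N$ to the three
non-real sides, and on $K'$ it is dominated by the Poisson kernel
$\mathcal P_y(x-\cdot)$. Subharmonicity of $\log|F|^2$ and Jensen's inequality
yield
\[
 |F(x+iy)|^2\le C\Big(1+\int_{K'}\mathcal P_y(x-x')F(x')^2\,dx'\Big).
\]
Thus $\int_{K_1}|F(x+iy)|^2dx\le C$, and by symmetry this holds for all
$|y|\le1/N$. By Cauchy's estimate, $|F'(x)|^2$ is at most $CN^4$ times the area
integral of $|F|^2$ over the disc of radius $1/N$ about $x$. Integrating in $x$,
we get
\[
 \int_K F'(x)^2\,dx\le CN^2 .
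\]

Fix $\ell>0$ and divide $K$ into $\lceil N|K|/\ell\rceil$ equal cells. By Lemma
\ref{lem:llt}, the measure $w_N^{-1}d\nu_N$ gives each cell $1+o(1)$ times its
length, uniformly over the cells. The oscillation of $F^2$ on a cell is at most
the integral of $2|FF'|$ over it. So the left side of \eqref{eq:sample} is at
most
\[
 o(1)+\frac{2\ell}N\int_K2|FF'|\,dx\le o(1)+C\ell ,
\]
with $C$ independent of $\ell$. As $\ell$ is arbitrary, \eqref{eq:sample}
follows.

Now let $Q=P\chi_m$ with $m=\lceil BN\rceil$. By \eqref{eq:w}, \eqref{eq:BW} and
\eqref{eq:cutoff},
\[
 \int_{K'\setminus K}Q^2w_N\,dx\le e^{CN-2cm}\int_JP^2w_N\,dx,
\]
where $c$ and $C$ do not depend on $B$. Fix $B>C/c$. The right side is then
$o(1)\int_KQ^2w_N\,dx$, and \eqref{eq:sample} applied to $Q$ gives
$\int_KQ^2d\nu_N=(1+o(1))\int_KQ^2w_N\,dx$. Together with \eqref{eq:cutoff},
this proves \eqref{eq:lower}.
\end{proof}

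By \eqref{eq:lower}, no nonzero polynomial of degree at most $AN$ vanishes
$\nu_N$-almost everywhere once $N$ is large. Hence the recursion
\eqref{eq:lanczos} does not terminate at any depth of order $N$.

\subsection{A global inequality}
Consider $\Phi_z$ on the triangle $\beta\ge0$,
$e_-\le\alpha-2\beta\le\alpha+2\beta\le e_+$, omitting the logarithmic term when
$z=0$. It is upper semicontinuous, and strictly concave where it is finite. So
it has a unique maximizer, which from now on is denoted by
$(\alpha(z),\beta(z))$. Put
\[
 a(z)=\alpha(z)-2\beta(z),\qquad b(z)=\alpha(z)+2\beta(z).
\]
If $z_k\to z\ge0$, comparison with interior points of the triangle shows that
every limit point of the maximizers of $\Phi_{z_k}$ maximizes $\Phi_z$. Hence
$a$ and $b$ are continuous on $[0,\infty)$. The point $a(0)=b(0)$ is the zero of
$I$. Since $I\ge0$, the same comparison gives
$\beta(z)\to(e_+-e_-)/4$ as $z\to\infty$. Therefore
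\begin{equation}\label{eq:inf}
 \inf_{z>0}a(z)=\lim_{z\to\infty}a(z)=e_- .
\end{equation}

For $z>0$, the function $\Phi_z/2z$ is the Mhaskar--Saff functional \cite{ms} of
the continuous weight $e^{-I/2z}$ on $[e_-,e_+]$. We use the following standard
consequences \cite[Chapters I, III, IV]{st}. Because $I$ is convex, the
equilibrium probability measure $\sigma_z$ of this weight has support
$[a(z),b(z)]$, and $I$ is bounded there. For a suitable constant $\gamma_z$, the
function
\[
 u_z(\zeta)=2z\int\log|\zeta-x|\,d\sigma_z(x)+\gamma_z
\]
is continuous on $\mathbb C$, with $u_z\le I$ on $\mathbb R$ and $u_z=I$ on
$[a(z),b(z)]$. Finally, if $\deg P\le m$, then
\begin{equation}\label{eq:MS}
 |P(\zeta)|^2\le e^{mu_z(\zeta)/z}\max_{[a(z),b(z)]}P^2e^{-mI/z},
 \qquad\zeta\in\mathbb C .
\end{equation}
On either side of the support, $I-u_z$ is nonnegative, is strictly convex where
finite, and vanishes at the endpoint. Hence $u_z<I$ on
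$\mathbb R\setminus[a(z),b(z)]$.

\begin{lemma}\label{lem:range}
Let $m/N\to z>0$, and let $Y\subset[-R,R]$ be closed and disjoint from
$[a(z),b(z)]$. Then, for large $N$ and all $P$ of degree at most $m$,
\[
 \int_YP^2\,d\nu_N\le e^{-cN}\int P^2\,d\nu_N .
\]
\end{lemma}
\begin{proof}
Let $\int P^2d\nu_N=1$ and $0<\eta<1/2$. Divide $[a(z),b(z)]$ into finitely many
intervals $T$ on which $I$ oscillates by at most $\eta$. In each $T$ choose a
finite union $T'$ of compact intervals $J\subset G$ with $|T'|\ge(1-\eta)|T|$.
Nikolskii's inequality $\max_JP^2\le(m+1)^2|J|^{-1}\int_JP^2dx$, together with
\eqref{eq:w} and \eqref{eq:lower}, gives
\[
 \max_{T'}P^2\le\exp\big(N\max_TI+o(N)\big).
\]
By the Remez inequality, $\max_T|P|\le e^{Cm\sqrt\eta}\max_{T'}|P|$ with an
absolute constant $C$. Since $\eta$ is arbitrary, $P^2e^{-NI}\le e^{o(N)}$ on
$[a(z),b(z)]$, uniformly in $P$. Now \eqref{eq:MS} gives
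$P^2\le e^{Nu_z+o(N)}$ on $[-R,R]$, and \eqref{eq:LD} finishes the proof.
\end{proof}

\section{The thermodynamic limit}
Our main result is the following.

\begin{theorem}\label{th:main}
Suppose that the system is extensive and aperiodic, and let
$(\alpha(z),\beta(z))$ be the maximizer of \eqref{eq:Phi}. If $n\ge1$ and
$n/N\to z\in[0,\infty)$, then
\[
 \alpha_n\to\alpha(z),\qquad\beta_n\to\beta(z),
\]
and the lowest eigenvalue of the $n\times n$ Lanczos matrix tends to
$\alpha(z)-2\beta(z)$. Moreover,
\begin{equation}\label{eq:main}
 \lim_{A\to\infty}\ \lim_{N\to\infty}\ \min_{1\le n\le AN}(\alpha_n-2\beta_n)
 =\inf_{z>0}\,[\alpha(z)-2\beta(z)]=e_- .
\end{equation}
Under the overlap condition \eqref{eq:overlap}, this number is the ground state
energy density.
\end{theorem}

Two more lemmas are needed. The first is a known identity of
Bernstein--Szeg\H{o} type, the analogue of Carmona's formula; see \cite{simon}.
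We include its proof because we need an arbitrary complex parameter. For
$\im\xi>0$, put
\[
 p_n^\xi=p_n+\xi\beta_np_{n-1}.
\]

\begin{lemma}\label{lem:carmona}
If $\deg Q\le n-1$, then
\[
 \int Q^2\,d\nu_N=\frac{\im\xi}\pi\int_{\mathbb R}\frac{Q^2}{|p_n^\xi|^2}\,dx .
\]
\end{lemma}
\begin{proof}
Define $g_n=\xi$ and $g_j(x)=1/(\alpha_j-x-\beta_{j+1}^2g_{j+1}(x))$ for
$0\le j<n$. In the closed upper half-plane every denominator has negative
imaginary part, so $g_0$ has no pole there. The recurrence for the $p_j$ gives
$g_0\cdots g_{n-1}=(-1)^n/(\beta_1\cdots\beta_n\,p_n^\xi)$. On the real line
$\im g_j=\beta_{j+1}^2|g_j|^2\im g_{j+1}$, and hence
$\im g_0=\im\xi/|p_n^\xi|^2$.

At infinity the continued fraction $g_0$ agrees with $\int(y-x)^{-1}d\nu_N(y)$
up to $O(x^{-2n})$. Thus $Q^2g_0$ is a real polynomial plus
$-x^{-1}\int Q^2d\nu_N+O(x^{-2})$. Integrate it around a large upper half-disc
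and take imaginary parts.
\end{proof}

The second lemma supplies polynomials to insert in this identity.

\begin{lemma}\label{lem:test}
Let $n/N\to z>0$. Almost every $x_0\in(a(z),b(z))$ has a neighbourhood
$V\subset G$ with the following property. Whenever $J\Subset K\subset V$, there
are polynomials $Q_N$ of degree at most $n-1$ such that
\[
 Q_N^2w_N\to1\ \text{ uniformly on }J,\qquad
 \limsup_{N\to\infty}\int Q_N^2\,d\nu_N\le|K| .
\]
\end{lemma}
\begin{proof}
Since $a$ and $b$ are continuous, it is enough to fix $0<z'<z$ and treat almost
every $x_0\in G\cap(a(z'),b(z'))$. Write $u=u_{z'}$.

\emph{Step 1: moving the equilibrium measure away from $x_0$.} Near such a
point, $v=u-\re I$ is harmonic off the real axis, is symmetric about it, and
vanishes on it. By reflection, its upward normal derivative on the axis is real
analytic. This derivative is a positive multiple of the density of
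$\sigma_{z'}$, so it is positive except at isolated points. Discard these
points, and also the countably many points $R\cos(j\pi/k)$. For every remaining
$x_0$ we have $v>0$ at all non-real points near $x_0$.

Let $q(\zeta)=T_k(\zeta/R)$, where $T_k$ is a Chebyshev polynomial of large
degree. Then $|q(x_0)|<1$, and $x_0$ lies between two nearby real points
$x_-<x_+$ at which $|q|=1$. Let $\Pi=[x_-,x_+]+i[-r,r]$ with $r$ small. On the
vertical sides of $\Pi$ we have $v\ge0$, and also $|q|\ge1$ because all zeros of
$q$ are real. On the horizontal sides $v\ge c>0$ and $q\ne0$. Hence there is
$0<\eta<(z-z')/k$ such that
\[
 u_1:=u+\eta\log|q|\ge\re I\quad\text{on }\partial\Pi .
\]
Define $\tilde u=\max(u_1,\re I)$ in $\Pi$ and $\tilde u=u_1$ outside $\Pi$. This
function is subharmonic in $\mathbb C$ and satisfies $\tilde u\le u$ on $[-R,R]$.
It equals $\re I$ near $x_0$, since $u_1(x_0)<I(x_0)$. Thus
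\[
 \tilde u(\zeta)=\int\log|\zeta-y|\,d\tilde\sigma(y)+\tilde\gamma ,
\]
where $\tilde\sigma$ is a positive measure of mass $2z'+\eta k<z+z'$. It is
symmetric under conjugation, and its support is compact and avoids $x_0$.

\emph{Step 2: the polynomials.} Choose real polynomials $P_N$ with leading
coefficient $e^{N\tilde\gamma/2}$ and zeros in the support of $\tilde\sigma$,
such that $2/N$ times their zero counting measures converge weakly to
$\tilde\sigma$. Then $\deg P_N\le(z+z')N/2$ for large $N$. By upper
semicontinuity of the logarithm and continuity of $u$,
\begin{equation}\label{eq:PN}
 P_N^2\le e^{Nu+o(N)}\quad\text{on }[-R,R].
\end{equation}
Also $N^{-1}\log|P_N|^2\to\re I$ uniformly on a disc $|\zeta-x_0|\le2r_0$. By
\eqref{eq:w}, if $r_0$ is small, the holomorphic function
$F_N=1/(P_N\sqrt{w_N})$ satisfies $|F_N|^{\pm1}\le e^{\delta_NN}$ on this disc,
with $\delta_N\to0$.

Let $U_N$ be the Taylor polynomial of $F_N$ at $x_0$ of degree
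$\lceil4\delta_NN+\sqrt N\,\rceil=o(N)$. Cauchy's estimates show that
$U_N/F_N\to1$ uniformly on $V=(x_0-r_0,x_0+r_0)$, and that $|U_N|\le e^{o(N)}$ on
$[-R,R]$. Given $J\Subset K\subset V$, put
\[
 Q_N=P_NU_N\chi_m,\qquad m=\lfloor(z-z')N/8\rfloor .
\]
Its degree is less than $n$ for large $N$. Uniformly on $V$ we have
$Q_N^2w_N=(1+o(1))\chi_m^2$. This gives the first assertion, and by
\eqref{eq:sample} it also gives $\int_KQ_N^2d\nu_N\le|K|+o(1)$. Finally, by
\eqref{eq:cutoff}, \eqref{eq:PN} and \eqref{eq:LD},
\[
 \int_{[-R,R]\setminus K}Q_N^2\,d\nu_N
 \le e^{-cN+o(N)}\int e^{Nu}\,d\nu_N\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
First let $z>0$, and omit $z$ from the notation $a,b,\alpha,\beta$. Since
$\beta_n\le R$, every subsequence has a further subsequence along which
\[
 p_n^2\,d\nu_N\to\rho_{00},\qquad
 \beta_np_np_{n-1}\,d\nu_N\to\rho_{01},\qquad
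 \beta_n^2p_{n-1}^2\,d\nu_N\to\rho_{11}
\]
weakly. It suffices to identify the limits of $\alpha_n$ and $\beta_n$ along it.
The symmetric matrix measure $(\rho_{ij})$ is positive semidefinite, and hence so
is its singular part. It is supported in $[a,b]$ by Lemma \ref{lem:range}. Let
$r_{ij}$ be the densities of the absolutely continuous part.

\emph{Step 1: a lower bound for the densities.} For $\im\xi>0$, the measures
$|p_n^\xi|^2d\nu_N$ converge to
\[
 \rho^\xi=\rho_{00}+2\re\xi\,\rho_{01}+|\xi|^2\rho_{11}.
\]
Take $J$, $K$ and $Q_N$ from Lemma \ref{lem:test}. We apply the Cauchy--Schwarz
inequality, then Lemma \ref{lem:carmona}, and then \eqref{eq:lower} for the real
and imaginary parts of $p_n^\xi$. This gives
\begin{align*}
 \Big(\int_J|Q_N|\sqrt{w_N}\,dx\Big)^2
 &\le\int_J\frac{Q_N^2}{|p_n^\xi|^2}\,dx\int_J|p_n^\xi|^2w_N\,dx\\
 &\le(1+o(1))\frac\pi{\im\xi}\int Q_N^2\,d\nu_N\int_K|p_n^\xi|^2\,d\nu_N .
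\end{align*}
Since $K$ is closed, in the limit $|J|^2\im\xi\le\pi|K|\,\rho^\xi(K)$. Letting
$K$ decrease to $J$, we get $\rho^\xi(J)\ge|J|\im\xi/\pi$. Use Lebesgue's
differentiation theorem for a countable dense set of $\xi$. It follows that, for
almost every $x\in(a,b)$,
\begin{equation}\label{eq:key}
 r_{00}(x)+2\re\xi\;r_{01}(x)+|\xi|^2r_{11}(x)\ge\frac{\im\xi}\pi
 \qquad\text{whenever }\im\xi>0 .
\end{equation}

\emph{Step 2: the case of equality.} Write $x=\alpha+2\beta\cos\theta$ with
$0\le\theta\le\pi$, and put $\xi(x)=-e^{-i\theta}/\beta$. Then
$2\re\xi(x)=-(x-\alpha)/\beta^2$ and $|\xi(x)|^2=1/\beta^2$. Therefore
\[
 \rho=\rho_{00}-\frac{x-\alpha}{\beta^2}\,\rho_{01}+\frac1{\beta^2}\,\rho_{11}
\]
is a positive measure. By \eqref{eq:key} its density is at least
$\sin\theta/(\pi\beta)$, which has integral $1$ over $[a,b]$. On the other hand,
$\int(x-\alpha)p_np_{n-1}\,d\nu_N=\beta_n$, so the total mass of $\rho$ is
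\[
 \lim\Big(1-\frac{\beta_n^2}{\beta^2}+\frac{\beta_n^2}{\beta^2}\Big)=1 .
\]
Hence $\rho$ has no singular part, and for almost every $x$ equality holds in
\eqref{eq:key} at $\xi=\xi(x)$.

The difference of the two sides of \eqref{eq:key} thus has an interior minimum,
equal to $0$, at $\xi(x)$. So it equals $r_{11}(x)|\xi-\xi(x)|^2$. Comparing
coefficients gives $2r_{11}\im\xi(x)=1/\pi$ and $r_{00}=|\xi(x)|^2r_{11}$, that
is,
\[
 r_{00}(x)=\frac1{\pi\sqrt{(x-a)(b-x)}},\qquad r_{11}=\beta^2r_{00}.
\]
Both $\rho_{00}$ and $r_{00}\,dx$ have mass $1$, so $\rho_{00}$ has no singular
part. By positive semidefiniteness, neither has $\rho_{01}$. The definition of
$\rho$ then shows the same for $\rho_{11}$. Consequently
\[
 \alpha_n=\int xp_n^2\,d\nu_N\to\int_a^b xr_{00}\,dx=\alpha,\qquad
 \beta_n^2\to\int_a^br_{11}\,dx=\beta^2 .
\]

\emph{Step 3: the remaining assertions.} The lowest eigenvalue of the $n\times n$
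Lanczos matrix is the minimum of $\int xP^2d\nu_N/\int P^2d\nu_N$ over
$\deg P<n$. By Lemma \ref{lem:range} it is at least $a-o(1)$. For fixed $k$, the
last $k\times k$ block of the matrix converges to the tridiagonal matrix with
constant entries $\alpha,\beta$. The lowest eigenvalue of the latter is
$\alpha-2\beta\cos\frac\pi{k+1}$. Letting $k\to\infty$ gives the matching upper
bound.

If $z=0$, apply Lemma \ref{lem:range} with arbitrarily small positive values of
$z$. It shows that the probability measures $P^2d\nu_N/\int P^2d\nu_N$, with
$\deg P\le n$, concentrate at the point $a(0)$ uniformly in $P$. So $\alpha_n$
and the lowest eigenvalue tend to $a(0)$, while
$\beta_n=\int(x-a(0))p_np_{n-1}\,d\nu_N\to0$.

We have shown that $\alpha_n-2\beta_n\to a(z)$ whenever $n/N\to z\ge0$. By
compactness of $[0,A]$, the inner limit in \eqref{eq:main} equals
$\min_{[0,A]}a$. Now \eqref{eq:main} follows from \eqref{eq:inf}.
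\end{proof}

\noindent\textbf{Remark:} If $e_-<a(z)<b(z)<e_+$, the limits satisfy the
Witte--Bessis equations \eqref{eq:WB}. The variational description remains valid
after an endpoint has reached $e_\pm$. Note also that the Toda flow, which
replaces $\psi_N$ by the normalized vector $e^{t_0H_N/2}\psi_N$, only translates
the variable $t$. It therefore preserves aperiodicity, and it preserves
\eqref{eq:overlap}.

\section{Special cases}
\subsection{Independent sites and free fermions}
Let $\mu_q$, $0\le q\le1$, be a weakly continuous family of probability measures
on a fixed bounded interval. Suppose that
\[
 Z_N(t)=\prod_{j=1}^{k_N}\int e^{tE}\,d\mu_{q_{j,N}}(E),
\]
where $k_N/N$ has a finite positive limit and the points $q_{j,N}$ become
equidistributed in $[0,1]$.

\begin{corollary}\label{cor:free}
Assume that for every $s\ne0$ some $\mu_q$ is not carried by a translate of
$(2\pi/s)\mathbb Z$. Then the system is aperiodic, and Theorem \ref{th:main}
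applies.
\end{corollary}
\begin{proof}
All factors have positive real part in a fixed strip about the real axis, which
gives (R1). The limit $f$ is a positive multiple of
$\int_0^1\log\int e^{tE}d\mu_q(E)\,dq$, so $f''>0$ everywhere. Fix real $t$ and
$s\ne0$. The ratio $|\int e^{(t+is)E}d\mu_q|/\int e^{tE}d\mu_q$ is continuous in
$(t,s,q)$ and at most $1$. By hypothesis it is less than $1$ for some $q$. So,
uniformly near $(t,s)$, a positive proportion of the factors have ratio at most
$1-c$. By compactness, (R2) holds with an exponential bound.
\end{proof}

In particular, the theorem holds for the convolution powers of any compactly
supported non-lattice measure. It also holds for the isotropic XY chain with the
N\'eel trial state, the model treated in \cite{w99}. There $\mu_q$ gives mass
$1/2$ to each of the points $\pm\cos(\pi q/2)$.

\subsection{Interacting spin chains}
Consider a chain with single site space $\mathbb C^d$. Let $\mathfrak A_\Lambda$
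be the algebra of observables of an interval $\Lambda$. Fix a Hermitian
$h\in\mathfrak A_{[1,r]}$, and let $H_\Lambda$ be the sum of the translates of
$h$ whose $r$ sites lie in $\Lambda$. Let $\tau_s$ be the Heisenberg dynamics of
the infinite chain.

We let $H_N=H_{[1,N]}$ act on the first of two copies of the chain. The trial
vector is the product, over all sites, of the maximally entangled states of the
two copies. This is the thermofield double state at infinite temperature; by the
last remark, all other positive temperatures are then covered as well. Condition
\eqref{eq:overlap} holds, and
\[
 Z_N(\zeta)=\tr e^{\zeta H_{[1,N]}},
\]
where $\tr$ is the normalized trace.

\begin{theorem}\label{th:chain}
If $\tau_s$ is not the identity for any $s\ne0$, then this system is aperiodic.
Hence \eqref{eq:HW1} holds for every $z$, and \eqref{eq:HW2} holds.
\end{theorem}

No integrability is assumed. As an example, every XXZ chain with nonzero hopping
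satisfies the hypothesis, since a single magnon has continuous spectrum.

The proof uses the following four known results.
\begin{enumerate}
\item[(a)] \emph{Locality} \cite{araki}. Let $A$ be local and let $\zeta$ range
 over a bounded subset of $\mathbb C$. Then
 $e^{\zeta H_\Lambda}Ae^{-\zeta H_\Lambda}$ is bounded uniformly in $\Lambda$.
 For every $\vartheta\in(0,1)$, it changes by $O(\vartheta^k)$ in norm when
 $\Lambda$ is cut down to the sites within distance $k$ of the support of $A$.
 Its limit $\Gamma_\zeta(A)$ as $\Lambda\uparrow\mathbb Z$ is the entire
 continuation of $\Gamma_{is}(A)=\tau_s(A)$. Likewise, the operators
 $V_k(\zeta)=e^{\zeta H_{[1,k]}/2}e^{-\zeta H_{[2,k]}/2}$ converge to a limit
 $V(\zeta)$, with error $O(\vartheta^k)$ for every $\vartheta\in(0,1)$.
\item[(b)] \emph{Transfer operator} \cite{araki,matsui}, \cite[Sections 2 and
 3]{ogata}. Let $\mathcal F$ be the Banach space of observables $X$ on
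 $[1,\infty)$ with finite norm
 $\|X\|+\sup_k2^k\operatorname{dist}(X,\mathfrak A_{[1,k]})$. Let $\mathcal T$
 be the normalized partial trace over site $1$ followed by the left shift, and
 put $L_\zeta X=\mathcal T(V(\bar\zeta)^*XV(\zeta))$. For real $t$, the operator
 $L_t$ on $\mathcal F$ has a simple eigenvalue $\lambda(t)>0$, and the rest of
 its spectrum lies in a disc about $0$ of smaller radius. Moreover
 $\lambda(t)^{-n}L_t^n1$ converges to a positive invertible element.
\item[(c)] \emph{Clustering} \cite[Theorem 1]{kk}. Let
 $\omega_{N,t}(X)=\tr(e^{tH_{[1,N]}}X)/Z_N(t)$. If the support of $X$ lies to
 the left of that of $Y$, at distance $k$, then
 \[
  |\omega_{N,t}(XY)-\omega_{N,t}(X)\omega_{N,t}(Y)|
  \le C\|X\|\|Y\|e^{-c\sqrt k},
 \]
 uniformly in $N$ and for bounded real $t$.
\item[(d)] \emph{Uniqueness of the KMS state} \cite{br}. Let $X_j$ be the
 translate by $j$ of a local observable $X$. If $t_N\to t$, $j\to\infty$ and
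 $N-j\to\infty$, then $\omega_{N,t_N}(X_j)\to\omega_t(X)$. Here $\omega_t$ is
 the unique KMS state at inverse temperature $-t$, and it is faithful.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:chain}]
\emph{Condition (R1).} Define $L_{k,\zeta}$ like $L_\zeta$, with $V_k$ in place
of $V$. For $X\in\mathfrak A_{[1,k]}$ we have
$\tr(e^{\zeta H_{[1,k]}}X)=\tr(e^{\zeta H_{[1,k-1]}}L_{k,\zeta}X)$. Hence
\[
 Z_N(\zeta)\,1=L_{1,\zeta}L_{2,\zeta}\cdots L_{N,\zeta}\,1 .
\]
By (a), $\|L_{k,\zeta}-L_\zeta\|=O(2^{-k})$ as operators on $\mathcal F$, locally
uniformly in $\zeta$. In particular $L_\zeta$ is entire.

Fix a real $t$. By (b) and analytic perturbation theory, $\lambda$ extends
holomorphically to a disc about $t$ in which the powers of
$M=L_\zeta/\lambda(\zeta)$ converge uniformly. Put
$M_k=L_{k,\zeta}/\lambda(\zeta)$. Expanding the product in the differences
$M_j-M$ gives
\[
 \|M_{k+1}\cdots M_N-M^{N-k}\|\le C2^{-k}\qquad\text{for all }N>k\ge0 .
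\]
It follows that the products $M_1\cdots M_N$ are uniformly bounded and form a
uniform Cauchy sequence. So $Z_N/\lambda^N$ converges uniformly in the disc.

At $\zeta=t$, the last estimate and (b) give $M_{k+1}\cdots M_N1\ge c$ for one
large $k$ and all large $N$. The $M_j$ are then positive maps, so
$Z_N(t)/\lambda(t)^N\ge c\,Z_k(t)/\lambda(t)^k>0$. Thus the limit does not vanish
near $t$. This proves (R1), and it shows that $f=\log\lambda$ exists and is real
analytic.

\emph{Condition (R2).} By compactness it suffices to consider
$t_N\to t$ and $s_N\to s\ne0$ along a subsequence. Let $\varrho$ be the density
matrix of $\omega_{N,t_N}$. In the Hilbert--Schmidt space of the finite chain,
consider the unit vectors
\[
 \Omega=\varrho^{1/2},\qquad\Omega'=e^{-is_NH_N}\varrho^{1/2}.
\]
The quotient in (R2) is $|\langle\Omega,\Omega'\rangle|$. We bound it by finding
a measurement that distinguishes the two vectors.

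Choose a local Hermitian $A$ with $\tau_s(A)\ne A$. The element
\[
 Y=\Gamma_{is-t/2}(A)-\Gamma_{-t/2}(A)
\]
is nonzero, since $\Gamma_{t/2}(Y)=\tau_s(A)-A$. By faithfulness,
$\omega_t(YY^*)>0$. Approximating $Y^*$ by local observables and taking
Hermitian parts, we find a local Hermitian $B$ with $\omega_t(YB)\ne0$.

Choose $m=\lfloor N^{3/4}/4\rfloor$ sites $j$ in $[N/4,3N/4]$ at mutual distances
at least $N^{1/4}$. For large $N$ the operators
$\mathcal X_j\Psi=A_j\Psi B_j$ are self-adjoint, uniformly bounded and commuting.
With $\zeta=is_N-t_N/2$ and $\tilde A_j=e^{\zeta H_N}A_je^{-\zeta H_N}$, we have
\[
 \langle\Omega',\mathcal X_{j_1}\cdots\mathcal X_{j_l}\Omega'\rangle
 =\omega_{N,t_N}(\tilde A_{j_1}\cdots\tilde A_{j_l}B_{j_l}\cdots B_{j_1}).
\]
The same formula holds for $\Omega$, with $\zeta=-t_N/2$. By (a), we may replace
$\tilde A_j$ by an observable supported within distance $N^{1/4}/4$ of $j$, at a
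cost $O(N^{-2})$. Observables attached to different sites then commute, and (c)
can be applied repeatedly. We conclude that, in either vector, the mixed moments
of order at most $4$ factorize over distinct sites up to $O(N^{-2})$.

Hence the average $\mathcal X=m^{-1}\sum_j\mathcal X_j$ has fourth central moment
$O(m^{-2})$ in either vector. By (a) and (d), its two means converge to real
numbers whose difference is $\omega_t(YB)\ne0$. Let $\mathcal E$ be the spectral
projection of $\mathcal X$ for the half-line which starts at the midpoint of
these numbers and contains the limit for $\Omega'$. Markov's inequality gives
\[
 |\langle\Omega,\Omega'\rangle|
 \le\|\mathcal E\Omega\|+\|(1-\mathcal E)\Omega'\|=O(m^{-1})=O(N^{-3/4}).
\]
This proves (R2).

\emph{The function $f$ is not affine.} Choose an orthonormal basis of the
one-site matrices that contains the identity, and expand $h$ in tensor products
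of its elements. Suppose that every product other than the identity had total
coefficient zero in the formal sum of all translates of $h$. Then every local
observable would commute with $H_\Lambda$ for large $\Lambda$, and $\tau$ would
be trivial. So some such product has a nonzero coefficient, and $N-O(1)$ of its
translates occur in $H_N$ with that coefficient. Therefore
$f''(0)=\lim N^{-1}[\tr H_N^2-(\tr H_N)^2]>0$.

Thus every real $t$ is regular and $f''$ has only isolated zeros. The system is
aperiodic.
\end{proof}

\subsection{Free spins with periodic dynamics}
Let $H_N=\sum_{j=1}^NS_j^z$ for spins $1$. Take the product trial state in which
each spin has the values $-1,0,1$ with probabilities
$\varepsilon,1-2\varepsilon,\varepsilon$. Then
\[
 f_N(t)=f(t)=\log(1-2\varepsilon+2\varepsilon\cosh t)
\]
is real analytic and strictly convex. Condition (R1) holds at every $t$, the
overlap condition \eqref{eq:overlap} holds, and $E_0(N)/N=-1$. Only (R2) fails,
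because the dynamics has period $2\pi$. The polynomials $p_n$ exist for
$n\le2N$, and $\alpha_n=0$ by symmetry.

\begin{theorem}\label{th:counter}
Fix $0<\varepsilon\le2^{-1100}$. If $n/N\to z\in[1/2,2)$, then
\[
 \liminf_{N\to\infty}\,(\beta_{n+1}-\beta_n)^2\ge\frac{z^2}4-\frac6{100}>0 .
\]
Thus the limit \eqref{eq:HW1} exists for no such $z$. Moreover, for large $N$,
\[
 \min_{1\le n\le3N/2}(\alpha_n-2\beta_n)<-1.4 .
\]
\end{theorem}

The mechanism is the saturation of nodes, familiar from the theory of discrete
orthogonal polynomials \cite{rakhmanov96,bkmm}. We give a direct proof, and make
no attempt to optimize $\varepsilon$.

\begin{proof}
Let $W(k)=\nu_N(\{k/N\})$ for integers $|k|\le N$. Every spin configuration with
sum $k$ has at least $|k|$ nonzero entries, and some configuration has exactly
$|k|$. Hence
\[
 2^{-N}\varepsilon^{|k|}\le W(k)\le3^N\varepsilon^{|k|}.
\]
For $m\le2N+1$, let $\Lambda_m$ be a set of $m$ consecutive integers nearest to
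$0$. Then $|k|\le m/2$ on $\Lambda_m$, and $|k|\ge m/2$ off it. Let $\ell_k$,
$k\in\Lambda_m$, be the Lagrange basis polynomials of this set. Let
$j\notin\Lambda_m$ be an integer with $|j|\le N$. The numerator of $|\ell_k(j)|$
is a product of $m-1$ distinct integers from $[1,2N]$, and its denominator is
$i!\,(m-1-i)!$ for some $i$. So
\[
 |\ell_k(j)|\le\binom{2N}{m-1}\binom{m-1}i\le16^N .
\]

Put $\phi(k)=p_n(k/N)\sqrt{W(k)}$, so that $\sum_k\phi(k)^2=1$. Lagrange
interpolation on $\Lambda_{n+1}$ gives
\[
 \phi(j)=\sum_{k\in\Lambda_{n+1}}\ell_k(j)\sqrt{W(j)/W(k)}\;\phi(k),
 \qquad j\notin\Lambda_{n+1}.
\]
Orthogonality of $p_n$ to the Lagrange polynomials of $\Lambda_n$ gives
\[
 \phi(k)=-\sum_{j\notin\Lambda_n}\ell_k(j)\sqrt{W(j)/W(k)}\;\phi(j),
 \qquad k\in\Lambda_n .
\]
Apply the Cauchy--Schwarz inequality to these two sums. Since
$16^2\cdot6=1536$, we obtain for every $k$
\[
 \phi(k)^2\le(2N+1)\,1536^N\,\varepsilon^{\,||k|-n/2|-1/2}.
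\]
Let $\eta=1/100$, so that $1536\,\varepsilon^\eta\le3/4$. The measure
$p_n^2d\nu_N$ then has exponentially small mass outside the set
$||x|-n/2N|\le\eta$. On this set $|x^2-z^2/4|\le2\eta+o(1)$. The same applies to
$p_{n-1}$. Therefore
\[
 \|(x^2-z^2/4)\,p_l\|_{L^2(\nu_N)}\le2\eta+o(1),\qquad l=n-1,\ n .
\]
Take the inner product with $p_n$ when $l=n$, and with $p_{n+1}$ when $l=n-1$.
This yields
\[
 \beta_n^2+\beta_{n+1}^2\ge z^2/4-2\eta-o(1),\qquad
 \beta_n\beta_{n+1}\le2\eta+o(1),
\]
and the first assertion follows. For $n=\lfloor3N/2\rfloor-1$ it gives
$\max(\beta_n,\beta_{n+1})\ge\sqrt{0.5025}-o(1)$. This exceeds $0.7$ for large
$N$, which proves the last assertion.
\end{proof}

\noindent\textbf{Remark:} Move the top single site level from $1$ to $1+\delta$,
with $\delta>0$ irrational and arbitrarily small. Then Corollary \ref{cor:free}
applies, and both \eqref{eq:HW1} and \eqref{eq:HW2} hold again, although each
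cumulant $c_k$ has changed only by $O(\delta)$.

\section{Conclusion and discussion}
The scaling limit \eqref{eq:HW1} and the infimum formula \eqref{eq:HW2} hold for
every aperiodic extensive system satisfying the overlap condition, with limits
given at all depths by \eqref{eq:Phi}. As statements about the Lanczos
coefficients of an arbitrary extensive system they are false, even if $f$ is
analytic and strictly convex.

Our results concern the actual coefficients. We do not claim that their limits
are the analytic continuations of the series \eqref{eq:plaquette} after $a(z)$
or $b(z)$ has reached an edge of the spectrum. Two further questions are left
open. The first is to verify aperiodicity for interacting Hamiltonians with
general product trial states, or in higher dimensions. The second is to decide,
for periodic dynamics, at exactly which depths the limit exists. We expect the
answer to involve the constrained equilibrium problem of \cite{rakhmanov96}.

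\end{document}
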